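\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}
\title[The order of invariant multilinear operators]{Almost linear bounds on the order of invariant multilinear differential operators in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
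\newcommand{\topdeg}{\operatorname{topdeg}}

\begin{document}
\begin{abstract}
We bound the order of the $m$-linear differential operators between tensor
fields in dimension $n$ which commute with all changes of coordinates. For
$n \geq 2$ and tensor fields of bounded type, the order is
$O(m^{1+1/(\sqrt{n+3}-1)})$. The exponent, which is two on the line, thus
tends to one as the dimension grows. Wronskians show that it is at least
$1+1/n$; we do not determine its exact value. A similar bound holds for
operators which are only invariant under volume-preserving changes of
coordinates. The proof reduces the problem, for all $m$ at once, to a single
inequality for vector fields acting on a weighted Bergman space of the ball.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\cO := \CC[z_1, \ldots, z_n]$, and let $W_n$ be the Lie algebra of
polynomial vector fields on $\CC^n$. Every finite-dimensional $\gl_n$-module
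$U$ gives a module of \emph{tensor fields} $T(U) := \cO \otimes U$, on which
$\xi = \sum_i \xi_i \partial_i$ acts by the Lie derivative
\begin{equation}
\cL_\xi = \sum_i \xi_i \partial_i \otimes 1
 + \sum_{i,j} (\partial_j \xi_i) \otimes E_{ji}.
\end{equation}
An \emph{invariant operator} is a multilinear differential operator
\[
\Phi: T(U_1) \otimes \cdots \otimes T(U_m) \to T(U_0)
\]
which commutes with $W_n$. These are the operators given by the same formula
in every coordinate system, such as the exterior derivative and the Lie
bracket. The \emph{order} of $\Phi$ is the largest total number of
derivatives, over all arguments, occurring in one of its terms. We take the
$U_i$ to be irreducible. If $U$ has highest weight
$(\mu_1, \ldots, \mu_n) \in \CC^n$, we set $|U| := \max_i |\mu_i|$.

The problem of finding all invariant operators goes back to Veblen
\cite{Veb}; see Kirillov's survey \cite{Kir}. For $m=1$ the order is at most
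one \cite{Rud}, and for $m=2$ it is at most three, by Grozman's
classification \cite{Gro}. For general $m$ no classification is known. Here
we consider the question of how fast the order can grow with $m$. A bound on
the order turns the classification, for given $U_1, \ldots, U_m$, into finite
linear algebra.

Most of what is known concerns the line. There the Wronskian has order
$m(m-1)/2$, and Feigin and Fuchs classified the skew-symmetric operators
\cite{FF}; for recent results on particular weights, see \cite{Dot, DMS}. By
\cite{CTP}, the largest order on the line lies between
$(\frac12 + o(1))m^2$ and $(1+o(1))m^2$. For $n \geq 2$, the noetherianity
theorem of Feigin, Kanel-Belov, and Khoroshkin \cite{FKK} implies that the
order is bounded once $U_1, \ldots, U_m$ are fixed. For symplectically
invariant operators on functions in the plane, there is a quadratic bound due
to Mathieu \cite{Mat}. We are not aware of a published bound, in any fixed
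dimension, which is less than quadratic in $m$.

Our main result is a bound which approaches a linear one as $n$ grows.

\begin{theorem}\label{t:main}
Let $n \geq 2$ and $\sigma := \sqrt{n+3}-1$. There is a constant $C_n$ such
that, for all $m \geq 1$ and $\Lambda \geq 0$, every invariant operator with
$|U_1|, \ldots, |U_m| \leq \Lambda$ has order at most
\begin{equation}\label{e:main}
C_n (1+\Lambda)^{2+1/\sigma} \, m^{1+1/\sigma}.
\end{equation}
For operators which are only required to commute with divergence-free vector
fields, the same statement holds with $\sigma := \sqrt{n}-1$.
\end{theorem}

No condition is imposed on the target $U_0$. Let $D_n(m,\Lambda)$ be the
largest order of an invariant operator as in the first statement, and define
the growth exponent
\[
\gamma_n := \sup_{\Lambda} \, \limsup_{m \to \infty}
 \frac{\log D_n(m,\Lambda)}{\log m}.
\]
Together with the classical Wronskians recalled in Appendix \ref{s:wr}, the
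theorem yields

\begin{corollary}\label{c:main}
For all $n \geq 2$,
\[
1 + \frac1n \leq \gamma_n \leq 1 + \frac{1}{\sqrt{n+3}-1}.
\]
In particular, $\lim_{n \to \infty} \gamma_n = 1$.
\end{corollary}

For example, $\gamma_2 < 1.81$, $\gamma_3 < 1.69$, $\gamma_6 \leq 3/2$, and
$\gamma_{13} \leq 4/3$. The corollary determines the limit of $\gamma_n$, but
it falls short of determining $\gamma_n$ for any individual $n \geq 2$. We
leave open the following.

\begin{question}
Is $\gamma_n = 1 + 1/n$?
\end{question}

The proof uses a standard reformulation. Let $L_1 \subset W_n$ be the Lie
algebra of vector fields vanishing to order at least two at the origin, and
let $L_1' \subset L_1$ consist of the divergence-free ones. Grade
$M := T(U_1) \otimes \cdots \otimes T(U_m)$ by total degree of polynomials.

\begin{lemma}\label{l:order}
The orders of the invariant operators defined on $M$ have supremum
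$\topdeg(M/L_1 M)$. An operator on $M$ commuting with the divergence-free
vector fields has order at most $\topdeg(M/L_1' M)$.
\end{lemma}

So we must bound the degree $D$ of a homogeneous functional $P$ on $M$ which
kills $L_1 M$. To explain the argument, suppose that all the arguments are
functions. We substitute for the first argument a polynomial in the single
variable $x = z_1$, and use an inner product to represent the resulting
functional of the other arguments by a vector $v$. The vector fields
$\eta = g(x) \partial_j$, $j \geq 2$, kill the first argument, so those lying
in $L_1$ satisfy $\eta^* v = 0$. Hence the Hermitian form of
$[\eta, \eta^*]$ is nonpositive at $v$. The point is that this commutator is
a sum of operators each acting on only one tensor factor. We combine it with
a further vector field $\xi$, preserving $\CC[x]$, in such a way that on each
factor the result is bounded below in terms of the Euler vector field. The
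other $m-1$ arguments then contribute at least $-C(D+m)$. On the other hand,
$\xi$ has a pole of order $\sigma$ at a point of the unit sphere, and on
average the first argument contributes at least a constant times
$(D/m)^{\sigma+1}$. Since $P$ is invariant, the two contributions cancel, and
the bound follows.

Several ingredients are borrowed. The top degree of a space of coinvariants
is bounded in \cite[\S 4]{EGPRS}, for Poisson traces, by restricting the
equations for invariant functionals to a line and using the Euler vector
field; there the outcome is a matrix whose eigenvalues include the degrees,
rather than an inequality. Hermitian forms were applied to the cohomology of
$L_1$ on the line in \cite{GFF}, and the use of $[\eta,\eta^*]$ is familiar
from Kempf--Ness theory \cite{KN}. The field $\xi$ plays the role that
positive kernels play in power sum problems \cite[Chapter 5]{Mon}. The one
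substantial result which we quote without proof is H\"ormander's $L^2$
estimate, recalled in \S \ref{ss:comm}.

The paper is organized as follows. In \S \ref{s:red} we prove Lemma
\ref{l:order} and reduce to the case of densities. In \S \ref{s:berg} we
prove the inequality on a single tensor factor, assuming that two explicit
trigonometric functions depending on $\sigma$ are positive. In
\S \ref{s:line} we deduce the bound on the top degree. Finally, in
\S \ref{s:adm} we verify the positivity for the two values of $\sigma$ in
Theorem \ref{t:main}, which completes its proof.

From now on $n \geq 2$. Inner products are linear in the first variable,
$\cO_k$ is the space of homogeneous polynomials of degree $k$, and
$E := \sum_i z_i \partial_i$ is the Euler vector field. The letter $\fl$
stands for either $L_1$ or $L_1'$.

\section{Reduction to coinvariants of densities}\label{s:red}
We begin by recalling why Lemma \ref{l:order} holds.

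\begin{proof}[Proof of Lemma \ref{l:order}]
An operator $\Phi$ of either kind commutes with translations, so it has
constant coefficients. Thus its order is the largest $D$ such that the map
$w \mapsto \Phi(w)(0)$ is nonzero on $M_D$. This map kills $\fl M$, because
$(\cL_\xi f)(0) = 0$ for $\xi \in L_1$ and $f \in T(U_0)$. Hence
$(M/\fl M)_D \neq 0$.

Conversely, suppose $(M/L_1 M)_D \neq 0$. The linear vector fields make this
space a finite-dimensional $\gl_n$-module. Let $U_0$ be an irreducible
quotient, and $\pi: M \to U_0$ the resulting map, which is zero in degrees
other than $D$. The module of formal tensor fields of type $U_0$ is coinduced
from the module $U_0$ over $\gl_n \ltimes L_1$. By Frobenius reciprocity,
$w \mapsto \sum_\alpha \frac{z^\alpha}{\alpha!} \pi(\partial^\alpha w)$ is
therefore an invariant operator, where the $\partial_i$ act diagonally on
$M$. Its order is $D$.
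\end{proof}

For $\lambda \in \CC$, let $F_\lambda$ denote the module of
\emph{$\lambda$-densities}, i.e., the space $\cO$ with the action
\[
\cL_\xi f = \xi(f) + \lambda (\dv \xi) f.
\]

\begin{lemma}\label{l:dens}
Suppose $|U_1|, \ldots, |U_m| \leq \Lambda$. Then there is a tensor product
$N$ of at most $(1+2n\Lambda)m$ modules $F_\lambda$, all with
$|\lambda| \leq \Lambda$, such that
$\topdeg(M/\fl M) \leq \topdeg(N/\fl N)$.
\end{lemma}
\begin{proof}
Let $U$ have highest weight $(\mu_1, \ldots, \mu_n)$, with
$|U| \leq \Lambda$. Then $r := \sum_i (\mu_i - \mu_n)$ is an integer between
$0$ and $2n\Lambda$, and $U$ is a quotient of
$U' := (\CC^n)^{\otimes r} \otimes \CC_{\mu_n}$, where $\gl_n$ acts on
$\CC_{\mu_n}$ by $\mu_n$ times the trace. Since $T(\CC^n)$ is the module of
one-forms, there is a surjection of $W_n$-modules
\[
F_{\mu_n} \otimes F_0^{\otimes r} \to T(U'), \qquad
f_0 \otimes f_1 \otimes \cdots \otimes f_r \mapsto
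f_0 \, df_1 \otimes \cdots \otimes df_r,
\]
which lowers degree by $r$. Compose it with $T(U') \to T(U)$, and take the
tensor product over $U = U_1, \ldots, U_m$. We obtain a homogeneous
surjection $N \to M$ of nonpositive degree, and hence such a surjection on
coinvariants.
\end{proof}

\section{An inequality for one density using Bergman spaces}\label{s:berg}
Let $\BB \subset \CC^n$ be the unit ball, let $\delta := 1 - |z|^2$, and let
$s \geq 2n$ be a real number, to be chosen later. Set
\[
d\nu := \delta^s \, dV, \qquad
\langle f, w \rangle := \int_\BB f \bar w \, d\nu,
\]
where $dV$ is Lebesgue measure. This inner product is invariant under the
unitary group, and the spaces $\cO_k$ are mutually orthogonal. The closure of
$\cO$ in $L^2(\nu)$ is the weighted Bergman space of all square-integrable
holomorphic functions. Let $\Pi$ be the orthogonal projection onto it.

In this section, vector fields are holomorphic on a neighborhood of
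$\overline{\BB}$ and vanish at the origin. For such a field $\xi$, put
\[
u_\xi := \sum_i \xi_i \bar z_i = -\xi(\delta).
\]
Integration by parts gives, for $f, w \in \cO$,
\begin{equation}\label{e:parts}
\langle \xi f, w \rangle = \int_\BB f \bar w
 \Bigl( \frac{s u_\xi}{\delta} - \dv \xi \Bigr) d\nu.
\end{equation}
In the case $\xi = E$ and $w=f$, this reads
\begin{equation}\label{e:euler}
s \int_\BB \frac{|f|^2}{\delta} \, d\nu = \langle (E + n + s) f, f \rangle.
\end{equation}

\subsection{Commutators with the adjoint}\label{ss:comm}
Let $\eta$ be divergence-free. For $f \in \cO$, define
$\eta^* f := \Pi(s \bar u_\eta f / \delta)$. By \eqref{e:parts},
$\langle \eta w, f \rangle = \langle w, \eta^* f \rangle$ for all
$w \in \cO$. Since $\eta$ vanishes at the origin, $\eta^* f$ is orthogonal to
$\cO_k$ for $k > \deg f$, and so it is a polynomial.

\begin{lemma}\label{l:comm}
Let $\eta$ be divergence-free, and write $u := u_\eta$. Then, for all
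$f \in \cO$,
\begin{equation}\label{e:comm}
\|\eta^* f\|^2 - \|\eta f\|^2 \geq s \int_\BB \frac{|f|^2}{\delta}
 \bigl( |\eta|^2 - |\partial u|^2 + |Eu - u|^2 \bigr) d\nu,
\end{equation}
where $|\eta|$ is the Euclidean length of $\eta$ and
$|\partial u|^2 := \sum_i |\partial u / \partial z_i|^2$.
\end{lemma}

\begin{remark}
For $\eta = z_1 \partial_2$, both sides of \eqref{e:comm} equal
$\langle (z_1 \partial_1 - z_2 \partial_2) f, f \rangle$.
\end{remark}

We will use the following form of H\"ormander's estimate (\cite{Hor}; see
\cite[Th\'eor\`eme 4.1]{Dem}). Let $\varphi$ be a smooth strictly
plurisubharmonic function on a pseudoconvex domain, and $\alpha$ a
$\bar\partial$-closed $(0,1)$-form. Then there is a solution of
$\bar\partial w = \alpha$ with
\[
\int |w|^2 e^{-\varphi} \, dV \leq
\int |\alpha|_\varphi^2 \, e^{-\varphi} \, dV,
\]
provided the right side is finite. Here $|\alpha|_\varphi$ is the norm
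defined by the inverse of the complex Hessian of $\varphi$.

\begin{proof}[Proof of Lemma \ref{l:comm}]
We have $|\eta f|^2 = \eta \bar\eta (|f|^2)$, and $\eta$ and $\bar\eta$ are
commuting divergence-free vector fields. As $s \geq 4$, we may integrate by
parts twice without boundary terms. Using $\eta(\delta) = -u$ and
$\eta(\bar u) = |\eta|^2$, we get
\begin{equation}\label{e:norm1}
\|\eta f\|^2 = \int_\BB |f|^2 \, \eta\bar\eta(\delta^s) \, dV
= \int_\BB |f|^2 \Bigl( \frac{s(s-1)|u|^2}{\delta^2}
 - \frac{s|\eta|^2}{\delta} \Bigr) d\nu.
\end{equation}

Next, let $G := su/\delta$, so that
$\|\eta^* f\|^2 = \|\bar G f\|^2 - \|(1-\Pi)(\bar G f)\|^2$. For
$\varphi = -s \log \delta$, the Hessian is $s/\delta$ times the identity
matrix plus the matrix $(s \bar z_i z_j/\delta^2)$. Inverting it,
\[
\Bigl| \sum_i \alpha_i \, d\bar z_i \Bigr|_\varphi^2
= \frac{\delta}{s} \Bigl( \sum_i |\alpha_i|^2
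 - \Bigl| \sum_i \alpha_i \bar z_i \Bigr|^2 \Bigr).
\]
Apply H\"ormander's estimate to
$\alpha = \bar\partial(\bar G f) = f \, \overline{\partial G}$. For the
solution $w$, the function $\bar G f - w$ lies in the Bergman space. Hence
\[
\|(1-\Pi)(\bar G f)\|^2 \leq \|w\|^2 \leq
\int_\BB |f|^2 \, \frac{\delta}{s}
 \bigl( |\partial G|^2 - |EG|^2 \bigr) d\nu.
\]
From $\partial_i G = s(\partial_i u/\delta + u \bar z_i/\delta^2)$ we compute
\[
\frac{\delta}{s} \bigl( |\partial G|^2 - |EG|^2 \bigr)
= \frac{s}{\delta} \bigl( |\partial u|^2 - |Eu|^2
 + 2 \re (\bar u \, Eu) \bigr) + \frac{s |u|^2 |z|^2}{\delta^2},
\]
which is integrable with respect to $\nu$. We now subtract this, and also the
expression in parentheses in \eqref{e:norm1}, from
$|G|^2 = s^2|u|^2/\delta^2$. The terms with denominator $\delta^2$ add up to
$s|u|^2(1-|z|^2)/\delta^2 = s|u|^2/\delta$, and \eqref{e:comm} follows.
\end{proof}

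\subsection{Vector fields with a pole near the sphere}\label{ss:fields}
\begin{definition}\label{d:adm}
A triple of real numbers $(\sigma, a, b)$, with $\sigma, a > 0$, is
\emph{admissible} if the functions
\begin{gather*}
A_0(\theta) := n - 1 + a \cos \sigma\theta, \\
A_1(\theta) := A_0(\theta) - (\sigma^2 + 2\sigma) \cos^2\theta
 + b \cos\theta \cos((\sigma+1)\theta)
\end{gather*}
are strictly positive on $[-\pi/2, \pi/2]$. The triple is
\emph{divergence-free} if $b = -2a\sigma/(n-1)$.
\end{definition}

Fix an admissible triple until the end of \S \ref{s:line}. All constants,
including those implied by the notation $O(\cdot)$, will depend only on $n$
and this triple. The constant $C$ may change from line to line.

Write $x := z_1$. For $1 < R \leq 2$, let $\zeta := R - x$, which has
positive real part near $\overline{\BB}$. Using principal branches, define
\begin{equation}\label{e:fields}
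\begin{gathered}
g(x) := x^2 \zeta^{-\sigma/2}, \qquad h(x) := a x^2 \zeta^{-\sigma}, \\
\eta_j := g(x) \partial_j \quad (2 \leq j \leq n), \qquad
\xi := h(x) \partial_1
 + \frac{b}{2a\sigma} h'(x) \sum_{j=2}^n z_j \partial_j.
\end{gathered}
\end{equation}
The homogeneous components of these vector fields lie in $L_1$. Moreover,
\begin{equation}\label{e:div}
\dv \eta_j = 0, \qquad
\dv \xi = \Bigl( 1 + \frac{(n-1)b}{2a\sigma} \Bigr) h'(x),
\end{equation}
so the components lie in $L_1'$ if the triple is divergence-free.

\begin{proposition}\label{p:one}
There are constants $C_0 \geq 2n$ and $C_1 > 0$ such that, if
$|\lambda| \leq \Lambda$, $s \geq C_0(1+\Lambda)$, and $1 < R \leq 2$, then
every $f \in F_\lambda$ satisfies
\begin{equation}\label{e:one}
\re \langle \cL_\xi f, f \rangle
+ \sum_{j=2}^n \bigl( \|\eta_j^* f\|^2 - \|\eta_j f\|^2 \bigr)
\geq - C_1 \langle (E + 2s) f, f \rangle.
\end{equation}
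\end{proposition}
\begin{proof}
Let $\tau := \sum_{j \geq 2} |z_j|^2$. Since $u_{\eta_j} = g(x) \bar z_j$,
the sum over $j$ of the expressions in parentheses in \eqref{e:comm} is
\begin{align*}
K &:= (n-1)|g|^2 - \tau |g'|^2 + \tau |xg' - g|^2 \\
&= (n-1+\tau)|g|^2
 - \tau \bigl( (1-|x|^2)|g'|^2 + 2 \re (x g' \bar g) \bigr).
\end{align*}
By \eqref{e:parts} and Lemma \ref{l:comm}, the left side of \eqref{e:one} is
at least
\begin{equation}\label{e:int}
\int_\BB \frac{|f|^2}{\delta} \Bigl( s (K + \re u_\xi)
 - (1+\Lambda) \, \delta \, |\dv \xi| \Bigr) d\nu.
\end{equation}

We estimate the integrand at a point $z \in \BB$. Write
$\zeta = r e^{i\theta}$, so that $0 < r \leq 3$ and $|\theta| < \pi/2$. Then
$|1-x| \leq r$, and
\begin{equation}\label{e:geom}
\delta + \tau = 1 - |x|^2 \leq 2(1 - \re x) \leq 2r\cos\theta.
\end{equation}
So we can write $\tau = 2pr\cos\theta$ with $0 \leq p \leq 1$. Since
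$x = 1 + O(r)$, we have, uniformly in $R$,
\begin{align*}
g &= \zeta^{-\sigma/2}(1+O(r)), &
g' &= \tfrac{\sigma}{2} \zeta^{-\sigma/2-1}(1+O(r)), \\
h &= a\zeta^{-\sigma}(1+O(r)), &
h' &= a\sigma\zeta^{-\sigma-1}(1+O(r)).
\end{align*}
Together with \eqref{e:geom}, these give
\begin{gather*}
\tau (1-|x|^2) |g'|^2 \leq
 r^{-\sigma} \bigl( p \sigma^2 \cos^2\theta + O(r) \bigr), \qquad
2\tau \re (x g' \bar g) =
 r^{-\sigma} \bigl( 2p\sigma \cos^2\theta + O(r) \bigr), \\
\re u_\xi = \re \Bigl( h \bar x + \frac{b}{2a\sigma} \tau h' \Bigr)
 = r^{-\sigma} \bigl( a \cos\sigma\theta
 + pb \cos\theta \cos((\sigma+1)\theta) + O(r) \bigr).
\end{gather*}
Let $2\kappa > 0$ be a common lower bound for $A_0$ and $A_1$. Adding up, we
obtain
\[
K + \re u_\xi \geq
r^{-\sigma} \bigl( (1-p) A_0(\theta) + p A_1(\theta) - Cr \bigr)
\geq r^{-\sigma}(2\kappa - Cr) \geq \kappa r^{-\sigma} - C_1.
\]
The last step holds for a suitable $C_1$ because $r^{-\sigma}(\kappa - Cr)$
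is bounded below on $(0,3]$. Also, $\delta |\dv\xi| \leq C r^{-\sigma}$, by
\eqref{e:div} and \eqref{e:geom}. So, if $C_0$ is large enough,
\eqref{e:int} is at least $-C_1 s \int_\BB |f|^2 \delta^{-1} d\nu$. The
result follows from \eqref{e:euler}, since $n \leq s$.
\end{proof}

\section{Invariant functionals with one argument restricted to a line}
\label{s:line}
We now pass from one density to $m$ of them. The goal of this section is to
prove

\begin{theorem}\label{t:dens}
Let $(\sigma, a, b)$ be admissible, and let
$M = F_{\lambda_1} \otimes \cdots \otimes F_{\lambda_m}$ with all
$|\lambda_i| \leq \Lambda$. Then
\[
\topdeg(M/L_1 M) \leq C (1+\Lambda) \, m^{1+1/\sigma}.
\]
If the triple is divergence-free, the same bound holds for $M/L_1' M$.
\end{theorem}

Let $\fl$ be $L_1$ or $L_1'$ accordingly. Suppose that $P$ is a nonzero
functional on $M$ which kills $\fl M$ and is zero in all degrees other than
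$D$. We apply $P$ to a power series by taking its component of degree $D$.
With this convention, $P$ is also invariant under the vector fields
\eqref{e:fields}.

Let $s \geq C_0(1+\Lambda)$, and equip $M$ and
$M' := F_{\lambda_2} \otimes \cdots \otimes F_{\lambda_m}$ with the tensor
product inner products. For $0 \leq k \leq D$, define $v_k \in M'_{D-k}$ by
\[
P(x^k \otimes w) = \langle w, v_k \rangle, \qquad w \in M'.
\]
The $v_k$ have distinct degrees, so they are mutually orthogonal.

We will also need the action of $\xi$ on the first factor in the limit
$R \to 1$. Write
\[
a x^2 (1-x)^{-\sigma} = \sum_{j \geq 1} h_j x^{j+1}.
\]
Then $h_j = a \binom{\sigma+j-2}{j-1}$, so $h_j / j^{\sigma-1}$ lies between
two positive constants. By \eqref{e:div}, the formal vector field $\xi$ at
$R=1$ sends $\sum_k c_k x^k \in F_{\lambda_1}$ to $\sum_k d_k x^k$, where
\begin{equation}\label{e:dk}
d_k = \sum_{j=1}^k h_j \bigl( k - j + \mu (j+1) \bigr) c_{k-j}, \qquad
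\mu := \Bigl( 1 + \frac{(n-1)b}{2a\sigma} \Bigr) \lambda_1.
\end{equation}

\begin{lemma}\label{l:line}
For all real $c_0, \ldots, c_D$, with $d_k$ defined by \eqref{e:dk},
\begin{equation}\label{e:line}
\sum_{k=0}^D (\re d_k) \, c_k \|v_k\|^2
\leq C_1 (D + 2sm) \sum_{k=0}^D c_k^2 \|v_k\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi := \sum_k c_k x^k$ and $v := \sum_k c_k v_k$, so that
$P(\phi \otimes w) = \langle w, v \rangle$. Fix $R \in (1,2]$. Let $\eta$ be
one of the $\eta_j$, and let $\eta^{(i)}$ denote its action on the $i$-th
tensor factor. Since $\eta$ is divergence-free and $\phi$ depends only on
$x$, we have $\cL_\eta \phi = 0$. The invariance of $P$ then gives
$\langle \sum_{i \geq 2} \eta^{(i)} w, v \rangle = 0$ for all $w \in M'$,
i.e., $\sum_{i \geq 2} \eta^{(i)*} v = 0$.

For $i \neq l$, the operators $\eta^{(i)}$ and $\eta^{(l)}$ act on different
factors, so
$\langle \eta^{(i)*} v, \eta^{(l)*} v \rangle
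= \langle \eta^{(l)} v, \eta^{(i)} v \rangle$. Therefore,
\[
\sum_{i \geq 2} \bigl( \|\eta^{(i)*} v\|^2 - \|\eta^{(i)} v\|^2 \bigr)
= \Bigl\| \sum_{i \geq 2} \eta^{(i)*} v \Bigr\|^2
 - \Bigl\| \sum_{i \geq 2} \eta^{(i)} v \Bigr\|^2 \leq 0.
\]
Now, \eqref{e:one} is an inequality of Hermitian forms. So it remains true
when applied to the $i$-th factor of $v$, as one sees by expanding the other
factors in an orthonormal basis. Sum these inequalities over $i \geq 2$.
Using the previous display, and the fact that $v$ has degree at most $D$, we
get
\[
\re \langle \cL_\xi v, v \rangle \geq - C_1 (D + 2sm) \|v\|^2.
\]
On the other hand, by the invariance of $P$ under $\xi$,
\[
\langle \cL_\xi v, v \rangle = P(\phi \otimes \cL_\xi v)
= - P(\cL_\xi \phi \otimes v).
\]
The function $\cL_\xi \phi$ depends only on $x$, and only its Taylor
coefficients of degree at most $D$ enter the last expression. As $R \to 1$,
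these tend to the $d_k$. Hence $P(\cL_\xi \phi \otimes v)$ tends to
$\sum_k d_k \langle v, v_k \rangle = \sum_k d_k c_k \|v_k\|^2$. This proves
\eqref{e:line}.
\end{proof}

We will apply the lemma with
\begin{equation}\label{e:ck}
c_k := \frac{(\dim \cO_k)^{1/2}}{\|x^k\|},
\end{equation}
since this is the choice which is suited to averaging over the unitary group.

\begin{claim}\label{c:dk}
There are constants $\varepsilon > 0$ and $C_2 \geq C_0$ such that, for
$s \geq C_2(1+\Lambda)$ and $c_k$ as in \eqref{e:ck},
\[
\re d_k \geq \varepsilon s \bigl( (k/s)^{\sigma+1} - 2 \bigr) c_k,
\qquad k \geq 0.
\]
\end{claim}

We first deduce the theorem, and then prove the claim.

\subsection{Proof of Theorem \ref{t:dens}}
Set $s := C_2(1+\Lambda)$, and scale $P$ to have norm one. Let $p_{i,k}$ be
the squared norm of the restriction of $P$ to the subspace of $M_D$ in which
the $i$-th factor has degree $k$. The decomposition of $M_D$ according to the
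degrees of all $m$ factors is orthogonal, so
\begin{equation}\label{e:prob}
\sum_k p_{i,k} = 1 \text{ for every $i$}, \qquad
\sum_{i=1}^m \sum_k k \, p_{i,k} = D.
\end{equation}

The group $\mathsf{U}(n)$ acts on $M$ by substitution in every factor. This
action is unitary and normalizes the action of $\fl$. Thus Lemma \ref{l:line}
applies to $P \circ \gamma$ for every $\gamma \in \mathsf{U}(n)$. Let
$v_k(\gamma)$ denote the corresponding vectors. If
$P_k: \cO_k \to (M'_{D-k})^*$ is the map $f \mapsto P(f \otimes -)$, then
$\|v_k(\gamma)\| = \|P_k(\gamma x^k)\|$, and the squared Hilbert--Schmidt
norm of $P_k$ is $p_{1,k}$. Since $\cO_k$ is an irreducible representation of
$\mathsf{U}(n)$, Schur orthogonality gives
\[
\int_{\mathsf{U}(n)} \|v_k(\gamma)\|^2 \, d\gamma
= \frac{\|x^k\|^2}{\dim \cO_k} \, p_{1,k} = \frac{p_{1,k}}{c_k^2}.
\]
Average \eqref{e:line} over $\gamma$, and apply Claim \ref{c:dk}. We obtain,
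for $i=1$,
\begin{equation}\label{e:moment}
\varepsilon s \Bigl( \sum_k p_{i,k} (k/s)^{\sigma+1} - 2 \Bigr)
\leq C_1 (D + 2sm).
\end{equation}
By permuting the factors, this holds for every $i$. Let $t := D/(sm)$.
Averaging \eqref{e:moment} over $i$, and using \eqref{e:prob} and Jensen's
inequality, we conclude that
\[
\varepsilon (t^{\sigma+1} - 2) \leq C_1 m (t + 2).
\]
If $t \geq 1$, this implies $t^\sigma \leq 2 + 3C_1 m/\varepsilon$. So in all
cases $t \leq C m^{1/\sigma}$, and hence
$D = smt \leq C(1+\Lambda) m^{1+1/\sigma}$. \qed

\subsection{Proof of Claim \ref{c:dk}}
The case $k=0$ is clear, so let $k \geq 1$. We have
\[
\|x^l\|^2 = \frac{\pi^n \, \Gamma(s+1) \, l!}{\Gamma(l+n+s+1)}, \qquad
\dim \cO_l = \binom{l+n-1}{l}.
\]
Thus $c_l^2/c_{l-1}^2 = (1 + \frac{n-1}{l})(1 + \frac{n+s}{l})$ for
$l \geq 1$. Since $s \geq 2n$, it follows that
\begin{equation}\label{e:ratio}
(1 + s/l)^{1/2} \leq c_l/c_{l-1} \leq e^{s/l}.
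\end{equation}
By \eqref{e:dk},
\begin{equation}\label{e:two}
\re d_k \geq k \sum_{j=1}^k h_j c_{k-j}
 - C(1+\Lambda) \sum_{j=1}^k j h_j c_{k-j}.
\end{equation}
Let $t := k/s$ and $t_+ := \max(t,1)$. For $1 \leq l \leq k$, the first
inequality of \eqref{e:ratio} gives
$c_l/c_{l-1} \geq (1+1/t_+)^{1/2} \geq e^{1/(4t_+)}$. Therefore,
\[
\sum_{j=1}^k j h_j c_{k-j} \leq
C c_k \sum_{j \geq 1} j^\sigma e^{-j/(4t_+)} \leq C t_+^{\sigma+1} c_k.
\]

Next, suppose $t \geq 1$. If $1 \leq j \leq t$, then $j \leq k/2$, and the
second inequality of \eqref{e:ratio} gives
$c_k/c_{k-j} \leq e^{2sj/k} \leq e^2$. So, for some constant
$\varepsilon > 0$,
\[
k \sum_{j=1}^k h_j c_{k-j} \geq
e^{-2} s t \, c_k \sum_{1 \leq j \leq t} h_j
\geq 2 \varepsilon s \, t^{\sigma+1} c_k.
\]
Choose $C_2$ so large that the term subtracted in \eqref{e:two} is at most
$\varepsilon s \, t_+^{\sigma+1} c_k$. Then
$\re d_k \geq \varepsilon s \, t^{\sigma+1} c_k$ for $t \geq 1$, and
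$\re d_k \geq -\varepsilon s \, c_k$ for $t < 1$. In both cases the claim
follows. \qed

\section{Admissible exponents}\label{s:adm}
By Lemmas \ref{l:order} and \ref{l:dens} and Theorem \ref{t:dens}, every
admissible triple $(\sigma,a,b)$ yields the bound \eqref{e:main} for
invariant operators. If the triple is divergence-free, it yields the same
bound for operators commuting with divergence-free vector fields. Hence,
Theorem \ref{t:main} follows from the two propositions below.

\subsection{The case of divergence-free vector fields}
\begin{proposition}
Let $\sigma = \sqrt n - 1$ and $b = -2a\sigma/(n-1)$. Then $(\sigma,a,b)$ is
admissible for all sufficiently small $a > 0$.
\end{proposition}
\begin{proof}
Clearly $A_0 > 0$ if $a < 1$. Since $\sigma^2 + 2\sigma = n-1$,
\[
A_1(\theta) = (n-1) \sin^2\theta + a \Bigl( \cos\sigma\theta
 - \frac{2}{\sigma+2} \cos\theta \cos((\sigma+1)\theta) \Bigr).
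\]
The coefficient of $a$ is positive in a neighborhood of $\theta = 0$. Outside
this neighborhood, the first term is bounded below by a positive constant.
\end{proof}

\subsection{The case of all vector fields}
\begin{proposition}\label{p:adm}
Let $\rho := \sqrt{n+3}$. Then $(\rho - 1, \, \rho, \, 3 - \rho + \epsilon)$
is admissible for all sufficiently small $\epsilon > 0$.
\end{proposition}
\begin{proof}
We have $\sigma = \rho - 1$, $n - 1 = \rho^2 - 4$, and $\rho^2 \geq 5$. Both
functions are even, so we may assume $0 \leq \theta \leq \pi/2$.

We first treat $A_0$. If $\rho > 3$, then $A_0 \geq \rho^2 - 4 - \rho > 0$.
If $\rho \leq 3$, then $\sigma \leq 2$, so
\[
\cos\sigma\theta \geq \cos\frac{\sigma\pi}{2}
= -\sin\frac{(\rho-2)\pi}{2} \geq -\frac{(\rho-2)\pi}{2}.
\]
Hence $A_0 \geq (\rho-2)(\rho + 2 - \rho\pi/2) > 0$.

Next, put $T := \sin^2\theta$. Expanding
$\cos\sigma\theta = \cos(\rho\theta - \theta)$, we find that
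$A_1 = H + \epsilon \cos\theta \cos\rho\theta$, where
\begin{equation}\label{e:H}
H := (\rho^2 - 1) T - 3 + \rho \sin\theta \sin\rho\theta
 + 3 \cos\theta \cos\rho\theta.
\end{equation}
Note that $H(0) = 0$, and that the coefficient of $\epsilon$ is positive near
$\theta = 0$. So it suffices to prove that $H > 0$ for
$0 < \theta \leq \pi/2$.

For $T < 1$ we have the classical expansions
\[
\cos\rho\theta = \cos\theta \sum_{j \geq 0} p_j T^j, \qquad
\sin\rho\theta = \rho \sin\theta \sum_{j \geq 0} \frac{p_j T^j}{2j+1},
\]
where
\[
p_0 = 1, \qquad p_{j+1} = \frac{(2j+1)^2 - \rho^2}{(2j+1)(2j+2)} \, p_j.
\]
Substituting these into \eqref{e:H} yields
\begin{equation}\label{e:series}
\frac{H}{T} = \frac{\rho^2-5}{2} - \frac{(\rho^2-1)(\rho^2-9)}{24} \, T
 + \sum_{j \geq 2} p_j q_j T^j, \qquad
q_j := \frac{(2j-1)\rho^2 - 3(2j+1)}{(2j+1)(2j+2)}.
\end{equation}
Since $\rho^2 \geq 5$, we have $q_j \geq 0$ for all $j \geq 2$. Set
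$w := (\rho^2-1)T$. We distinguish three cases.

{\bf Case 1.} $\rho \leq 3$. Here $p_j \leq 0$ for all $j \geq 1$, so $H/T$
is a concave function of $T$ on $[0,1)$. It is nonnegative at $T = 0$, and it
extends continuously to $T = 1$ with value $A_0(\pi/2) > 0$. Hence it is
positive for $0 < T \leq 1$.

{\bf Case 2.} $\rho > 3$ and $w > 7$. By the Cauchy--Schwarz inequality, the
sum of the last two terms of \eqref{e:H} has absolute value at most
$(\rho^2 T + 9(1-T))^{1/2} \leq (w+9)^{1/2}$. Thus
$H \geq w - 3 - (w+9)^{1/2} > 0$.

{\bf Case 3.} $\rho > 3$ and $0 < w \leq 7$. Then $T < 1$, and the first two
terms of \eqref{e:series} add up to at least
$\frac12(\rho^2-5) - \frac{7}{24}(\rho^2-9) > 0$. It remains to show that the
sum over $j \geq 2$ is nonnegative. We have $p_2 > 0$. If $\rho \leq 5$, then
$p_j \geq 0$ for all $j \geq 2$, and we are done. If $\rho > 5$, then
$T \leq 7/24$, so for $j \geq 2$,
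\[
|p_{j+1}| \, T \leq \max(T, w/30) \, |p_j| \leq |p_j|/3.
\]
Moreover, $q_2 = (\rho^2-5)/10 \geq 2\rho^2/25$, and $q_j \leq \rho^2/8$ for
$j \geq 3$. Therefore,
\[
\sum_{j \geq 2} p_j q_j T^j \geq
p_2 T^2 \rho^2 \Bigl( \frac{2}{25} - \frac18 \cdot \frac12 \Bigr) > 0.
\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\appendix
\section{Examples where the order grows like $m^{1+1/n}$}\label{s:wr}
We recall the classical generalized Wronskians, which give the lower bound in
Corollary \ref{c:main}. Fix an irreducible module $U$, and let $J_k$ be the
quotient of $T(U)$ by its part of degree greater than $k$. This space has
dimension $m_k := \binom{n+k}{n} \dim U$. Every element of $L_1$ acts on
$J_k$ nilpotently, and hence with trace zero. So the determinant, taken in a
homogeneous basis of $J_k$, is a nonzero $L_1$-invariant functional on
$T(U)^{\otimes m_k}$. Its degree is
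\[
\dim U \cdot \sum_{j=0}^k j \binom{j+n-1}{n-1} = \frac{nk}{n+1} \, m_k.
\]
For $m_k \leq m < m_{k+1}$, multiply it by a fixed coordinate of the value at
the origin of each of the remaining $m - m_k$ arguments. The result is a
nonzero $L_1$-invariant functional on $T(U)^{\otimes m}$ of the same degree.
We have $m < m_{k+1} \leq (n+1) m_k$ and $m < (k+2)^n \dim U$. By Lemma
\ref{l:order}, for all large $m$ there is therefore an invariant operator on
$T(U)^{\otimes m}$ of order at least $c \, m^{1+1/n}$, where $c > 0$ depends
only on $n$ and $\dim U$.

\end{document}
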